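\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\av}{av}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Leb}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sets left uncovered by a random rotation]
{Hausdorff dimension of the set left uncovered by a random rotation of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and let $g_n\subset\T^d$ be the hyperbolic cross
$\|x_1\|\cdots\|x_d\|<\psi(n)$. For almost every $\alpha\in\T^d$ we determine
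the Hausdorff and packing dimensions of the set of points that lie in only
finitely many of the sets $g_n+n\alpha$. The formula holds for every
non-increasing $\psi$ bounded by a small multiple of $n^{-1}(\log n)^{1-d}$,
which is the critical scale of Dvoretzky's covering problem. In particular, for
almost every $\alpha\in\T^2$ and all small $c>0$, the set of $\gamma$ with
$\liminf n\log n\,\|n\alpha_1-\gamma_1\|\,\|n\alpha_2-\gamma_2\|\ge c$ has
dimension exactly $2-8c\log2$. Hence the rate in Cassels' inhomogeneous
Littlewood problem cannot be better than $1/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(g_n)$ be a sequence of Borel subsets of the torus
$\T^d=\mathbb R^d/\Z^d$, and let $(\xi_n)$ be a sequence of random points of
$\T^d$. They divide the torus into the \emph{covering set} and the
\emph{uncovered set},
\[
E=\limsup_{n\to\infty}(g_n+\xi_n)\qquad\text{and}\qquad F=\T^d\setminus E .
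\]
Write $\Leb$ for the Lebesgue measure. If the $\xi_n$ are independent and
uniformly distributed, then almost surely
\begin{equation}\label{dichotomy}
\Leb(E)=0\ \text{ if }\sum_n\Leb(g_n)<\infty,\qquad
\Leb(F)=0\ \text{ if }\sum_n\Leb(g_n)=\infty .
\end{equation}
In either case one wants to know the size of the null set.

For independent centres much is known. J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Koivusalo, Li and Suomala \cite{JJKLS} calculated the Hausdorff dimension
$\dimH E$ for rectangles and other affine generating sets, and Feng,
J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} treated general
shapes. Whether $F$ is empty is the problem of Dvoretzky \cite{Dv}. It was
solved by Shepp \cite{She} for arcs and by Zhou \cite{Zh} for balls. The
transition takes place when $\Leb(g_n)$ is of order $1/n$. For instance, for
arcs of length $c/n$ with $c<1$ one has $\dimH F=1-c$; see
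\cite[Chapter 11]{Ka}, and \cite{EH} for higher dimensions. There are related
results for orbits of the doubling map \cite{FST} and for lacunary sequences
\cite{HSSZ}, where distant centres are nearly independent.

Here we take $\xi_n=n\alpha$, with $\alpha\in\T^d$ chosen at random. For
uniformly distributed $(\alpha,\gamma)$ the points $n\alpha-\gamma$ are
pairwise independent, so \eqref{dichotomy} remains true. However, no three of
them are independent. Our generating sets are the hyperbolic crosses
\begin{equation}\label{cross}
g_n=\{x\in\T^d\mid\|x_1\|\cdots\|x_d\|<\psi(n)\},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Such a cross is a
union of rectangles of equal volume and of all eccentricities. The Dvoretzky
scale $\Leb(g_n)\asymp1/n$ corresponds to
$\psi(n)\asymp n^{-1}(\log n)^{1-d}$.

This covering problem is classical in number theory. Cassels asked whether
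there is $\alpha\in\T^2$ such that
\[
\liminf_{|n|\to\infty}|n|\,\|n\alpha_1-\gamma_1\|\,\|n\alpha_2-\gamma_2\|=0
\quad\text{for every }\gamma\in\T^2 .
\]
Shapira \cite{Sha} proved that almost every $\alpha$ has this property.
Gorodnik and Vishe \cite{GV} showed that a power of the five times iterated
logarithm may be inserted. A version with one fixed shift is studied in
\cite{HSSZ}. In the opposite direction, Badziahin and Velani \cite{BV}
conjectured that in the homogeneous problem badly approximable points exist
already at the scale $1/(n\log n)$. The constructions in \cite{BM,Ba,FK},
which are based on the method of Peres and Schlag \cite{PS} or on generalised
Cantor sets, lose at least a factor $\log\log n$. Exact dimensions are hard to
obtain even when the crosses are replaced by balls of radius $cn^{-1/d}$. For
those, and for almost every $\alpha$, the dimension of $F$ is smaller than $d$
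\cite{LSS} and tends to $d$ as $c\to0$ \cite{BHKV}.

We calculate the dimension of $F$ for the crosses \eqref{cross} at the
critical scale itself, provided that the constant is small; see Theorem
\ref{main}. Thus no factor $\log\log n$ is needed, and the rate in Cassels'
problem cannot be better than $(\log n)^{1-d}$. The dimension turns out to be
the one that independence of the centres would predict. We do not determine
the constant at which $F$ becomes empty; see Remark \ref{last}.

The proof rests on the following picture. Whether $\gamma$ is hit by
rectangles of a given shape is decided by a short block of binary digits of
$\alpha$ and a short block of digits of $\gamma$, once the earlier digits are
known. The hits therefore form a two-dimensional array of rare events, and each
of them behaves like a quasi-random bipartite graph in the sense of \cite{CGW}.
We prove this in Section \ref{prelim}, where we also state the main theorem.
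Section \ref{upper} contains the upper bound. In Section \ref{construction} we
construct a coupling of two copies of $\Leb$ which avoids the hits. It may be
seen as a two-parameter version of the multiplicative martingales used for
independent coverings \cite{Ka}. In Section \ref{dimension} we estimate its
entropy and obtain the lower bound.

\section{Preliminaries and statement of main theorem}\label{prelim}

Let $d\ge2$, let $\psi:\mathbb N\to[0,\infty)$ be non-increasing, and let
$g_n$ be as in \eqref{cross}. Set
\[
F_\alpha=\T^d\setminus\limsup_{n\to\infty}(g_n+n\alpha),\qquad
\Phi(r)=\sum_{n=1}^\infty\Leb\{x\in g_n\mid\min_j\|x_j\|\ge r\}.
\]
Thus $\Phi(r)$ measures those parts of the crosses whose thickness is at least
about $r$. Packing dimension is denoted by $\dimP$.

\begin{theorem}\label{main}
For every $d\ge2$ there is $c_d>0$ with the following property. If
$\psi(n)\le c_d\,n^{-1}(\log n)^{1-d}$ for all large $n$, then for
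$\Leb$-almost all $\alpha\in\T^d$
\[
\dimH F_\alpha=d-\limsup_{r\to0}\frac{\Phi(r)}{\log(1/r)},\qquad
\dimP F_\alpha=d-\liminf_{r\to0}\frac{\Phi(r)}{\log(1/r)} .
\]
\end{theorem}

\begin{corollary}\label{cor}
For $\Leb$-almost all $\alpha\in\T^d$ and all $0<c\le c_d$, the set
\[
\Big\{\gamma\in\T^d\ \Big|\ \liminf_{n\to\infty}
n(\log n)^{d-1}\prod_{j=1}^d\|n\alpha_j-\gamma_j\|\ge c\Big\}
\]
has Hausdorff and packing dimension
\[
d-2^dc\int_{[0,1]^d}\frac{dt}{(t_1+\dots+t_d)^{d-1}} .
\]
For $d=2$ this number is $2-8c\log2$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor} as a consequence of Theorem \ref{main}]
Take $\psi(n)=cn^{-1}(\log n)^{1-d}$ for $n\ge2$. If $\|x_j\|=e^{-t_j}$ and
$s=\sum t_j$, then $x$ lies in $(1+o(1))ce^ss^{1-d}$ of the sets $g_n$ as
$s\to\infty$. Integrating with $dx=2^de^{-s}dt$ gives
\[
\Phi(r)\sim2^dc\int_{[0,\log(1/r)]^d}s^{1-d}\,dt
=2^dc\log(1/r)\int_{[0,1]^d}s^{1-d}\,dt .
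\]
Apply the theorem to $c_d$ and to all rational $c<c_d$, and use monotonicity
in $c$.
\end{proof}

From now on $c=c_d$ is a small constant and $\psi$ is as in the theorem. The
letter $C$ and the constants implied by $\lesssim$ depend only on $d$, and in
particular not on $c$. Constants in $O(\cdot)$, and the meaning of ``large'',
may also depend on $c$ and $\psi$. A \emph{cube of generation $t$} is a
half-open dyadic cube of side $2^{-t}$, and $\av_Q$ is the Lebesgue average
over $Q$. Vectors are measured in the maximum norm.

We first cut the set $\Omega=\{(n,x)\in\mathbb N\times\T^d\mid x\in g_n\}$
into boxes. Consider $B=I_0\times\dots\times I_d$, where $I_0$ is an interval
of integers and $I_1,\dots,I_d$ are arcs. Put $|I_0|=\#I_0$ and
$|B|=\prod_{j=0}^d|I_j|$. We call $B$ a \emph{cell of type $(p,\ell)$}, and
$\ell$ its \emph{level}, if
\begin{gather*}
\tfrac32\ell\le p\le3d\ell,\qquad I_0\subset[2^{p-\ell},2^{p-\ell+1}),\qquad
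|I_0|\ge\ell^{-2}2^{p-\ell},\\
\ell^{-2}2^{-\ell}\le\min_{j\ge1}|I_j|\le\ell2^{-\ell},\qquad
\ell^{-3d}\le|B|\le1 .
\end{gather*}
Only cells of large level will be used. Define
\[
X_B(\alpha,\gamma)=\#\{n\mid(n,n\alpha-\gamma)\in B\},\qquad
\Lambda_T=\Phi(2^{-T}).
\]
Roughly speaking, $X_B$ is determined by $p$ digits of $\alpha$ and $\ell$
digits of $\gamma$.

\begin{lemma}\label{cells}
There are two families of cells, called inner and outer, with the following
properties.
\begin{enumerate}
\item The inner cells are disjoint subsets of $\Omega$, and each lies in an
outer cell of the same type. The outer cells cover all $(n,x)\in\Omega$ with
$n$ large.
\item In either family, the cells of type $(p,\ell)$ have total measure
$\lesssim c/\ell$. Consequently, the cells with a given $p$, or with a given
$\ell$, have total measure $\lesssim c$.
\item In either family, there are $O(T^{2d})$ cells of level at most $T$, and
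their total measure is $\Lambda_T+O(\log T)$.
\end{enumerate}
They remain cells if the lengths of their arcs are changed by factors between
$1/2$ and $2$.
\end{lemma}

\begin{proof}
For large $q$ let $m_q$ be the largest integer with
$2^{-m_q}\ge c2^{-q}(q\log2)^{1-d}$. Then $\psi\le2^{-m_q}$ on
$[2^q,2^{q+1})$, and $2^{q-m_q}$ is comparable to $cq^{1-d}$. Fix
$i\in\{1,\dots,d\}$ and integers $h_j\ge1$, $j\ne i$, such that
\begin{equation}\label{level}
\ell:=m_q-\sum_{j\ne i}h_j\ge d+\max_{j\ne i}h_j .
\end{equation}
Cut the integers of $[2^q,2^{q+1})$ into $q$ nearly equal intervals. For
$j\ne i$, cut each of the two arcs $\{2^{-h_j-1}<\|x_j\|<2^{-h_j}\}$ into $q$
equal open arcs. For a product of such pieces, let $w^-$ and $w^+$ be the
infimum and the supremum on it of $\psi(n)/\prod_{j\ne i}\|x_j\|$. Then
$w^-\le2^{-\ell}$ and $w^+\lesssim2^{-\ell}$. Adding the condition
$\|x_i\|<w^-$ gives an inner cell, which we keep only if
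$w^-\ge2^{-\ell}/\ell$. Adding the condition $\|x_i\|\le w^++2^{-\ell}/\ell$
and taking the closure gives an outer cell. Both have type $(q+\ell,\ell)$. The
inner cells are disjoint, since on them $\|x_i\|<\|x_j\|$ for all $j\ne i$.

For given $(q,i,h)$ the outer cells have total measure $\lesssim cq^{1-d}$.
This exceeds the total measure of the inner cells by $O(q^{-d})$, because the
oscillations of $\psi$ on the $q$ intervals add up to at most $2^{-m_q}$. There
are $\lesssim\ell^{d-2}$ choices of $(i,h)$ for given $q$ and $\ell$.

Suppose that $(n,x)\in\Omega$, with $2^q\le n<2^{q+1}$, is not yet covered.
Define $h_j'\in[1,\infty]$ by $h_j'=\lfloor-\log_2\|x_j\|\rfloor$, and let
$h^*$ be the second largest of these numbers. Since \eqref{level} fails,
$\sum_j\min(h_j',h^*)>m_q-d$. Take the least $\ell$ for which the numbers
$h_j=\min(h_j',\ell)$ have sum at least $m_q-d$. This sum is at most $m_q$, and
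at least two of the $h_j$ are equal to $\ell$. We add to the outer family all
boxes $\{2^q\le n<2^{q+1},\ \|x_j\|\le2^{-h_j}\}$ with these properties, giving
them the type $(q+\ell,\ell)$. For given $\ell$ there are $\lesssim\ell^{d-2}$
of them, and their total measure is $\lesssim c/\ell$.

This proves (1), (2) and the bound on the number of cells. At level $\ell$ the
total measures of the two families differ by $O(1/\ell)$. Outer cells of level
larger than $T+C$ do not meet $\{\min_j\|x_j\|\ge2^{-T}\}$. For $\ell\le T$,
the part of the inner cells of level $\ell$ outside this set has measure
$\lesssim2^{\ell-T}$. This gives (3). All inequalities in the definition of a
cell hold with room to spare.
\end{proof}

Let $D_\ell$ be the set of $\alpha\in\T^d$ such that
\[
\|k\cdot\alpha\|\prod_{j=1}^d\max(1,|k_j|)\ge\ell^{-d-10}
\quad\text{for all }k\in\Z^d\text{ with }0<|k|\le4^\ell .
\]
Summing over $k$ gives $\Leb(\T^d\setminus D_\ell)\lesssim\ell^{-10}$. The next
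lemma expresses the quasi-randomness of a cell. It is essential that it holds
for every cube $Q$.

\begin{lemma}\label{mixing}
Let $B$ be a cell of type $(p,\ell)$ and let $0\le r\le\ell/3$ be an integer.
Let $P$ and $Q$ be cubes of generations at most $p-r$ and $\ell-r$,
respectively. Let $f=f(\alpha)\ge0$ and $g=g(\gamma)\ge0$, and assume that $f$
vanishes outside the $2^{-p}$-neighbourhood of $D_\ell$. Then
\[
\big|\av_{P\times Q}(X_B-|B|)fg\big|\le\ell^{-10}|B|\av_Pf\av_Qg
+\ell^C2^{-r/2}(\av_Pf^2)^{1/2}(\av_Qg^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
By subdividing, we may assume that the generations are exactly $p-r$ and
$\ell-r$. Assume that $I_1$ is the shortest arc, and write $a\prec b$ if
$a\le\ell^Cb$.

Put $\Delta=\ell^{20d}$. We use the Beurling--Selberg functions \cite{Va}. For
$0\le j\le d$ they provide $m_j\le\chi_{I_j}\le M_j$, defined on $\Z$ if $j=0$
and on $\T$ otherwise, with the following properties. They are bounded by an
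absolute constant, $\int(M_j-m_j)\lesssim|I_j|/\Delta$, and their Fourier
transforms are supported within distance $\Delta/|I_j|$ of the origin. The
functions
\[
M^+=\prod_jM_j,\qquad M^-=M^+-\sum_i(M_i-m_i)\prod_{j\ne i}M_j
\]
satisfy $M^-\le\chi_B\le M^+$ and $\int(M^+-M^-)\lesssim|B|/\Delta$. Set
$X_B^\pm=\sum_nM^\pm(n,n\alpha-\gamma)$. These are trigonometric polynomials in
$\gamma$ with coefficients $\lesssim1$. Their constant terms are
$|B|(1+O(1/\Delta))$, and their other frequencies belong to
\[
\Xi(\alpha)=\big\{k\in\Z^d\setminus\{0\}\ \big|\ |k_j|\le\Delta/|I_j|
\text{ for all }j,\ \|k\cdot\alpha\|\le\Delta/|I_0|\big\}.
\]

We have $\prod_{j\ge2}|I_j|\succ2^{2\ell-p}$. Hence, if $\alpha^*\in D_\ell$
and $k\ne0$ satisfies $|k_j|\le2\Delta/|I_j|$ for all $j$, then
\begin{equation}\label{gap}
\max(1,|k_1|)\,\|k\cdot\alpha^*\|\succ2^{2\ell-p}.
\end{equation}
Let $P'$ be the set of points of $P$ within distance $2^{-p}$ of $D_\ell$. Take
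$\alpha\in P'$ and a corresponding $\alpha^*\in D_\ell$. Every
$k\in\Xi(\alpha)$ satisfies $|k|\prec2^\ell$, and so
$\|k\cdot\alpha^*\|\prec2^{\ell-p}$. Applying \eqref{gap} to these vectors and
to their differences gives
\begin{equation}\label{few}
|k_1|\succ2^\ell\text{ for }k\in\Xi(\alpha),\qquad\#\Xi(\alpha)\prec1 .
\end{equation}
Similarly, every $k\in\Xi:=\bigcup_{\alpha\in P'}\Xi(\alpha)$ satisfies
$\|k\cdot\alpha^*\|\prec2^{\ell-p+r}$. By \eqref{gap}, the first coordinates of
distinct elements of $\Xi$ are therefore $\succ2^{\ell-r}$ apart. Put
$\hat g(k)=\av_Qg(\gamma)e^{2\pi ik\cdot\gamma}$. The large sieve inequality
\cite{MV} says that exponentials with $\lambda$-separated frequencies satisfy
Bessel's inequality on an interval of length $L$, for the normalised measure,
with a constant $\lesssim1+1/(\lambda L)$. Using it in the variable $\gamma_1$
gives
\[
\sum_{k\in\Xi}|\hat g(k)|^2\prec\av_Qg^2 .
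\]
Each $k\in\Xi$ has $2^\ell\prec|k_1|\prec2^\ell$. Varying $\alpha_1$, we see
that $\{\alpha\in P\mid k\in\Xi(\alpha)\}$ has relative measure $\prec2^{-r}$
in $P$. By \eqref{few} and the Cauchy--Schwarz inequality, the non-constant
terms of $X_B^\pm$ contribute to $\av X_B^\pm fg$ an amount
\[
\prec\av_Pf(\alpha)\Big(\sum_{k\in\Xi(\alpha)}|\hat g(k)|^2\Big)^{1/2}
\prec2^{-r/2}(\av_Pf^2)^{1/2}(\av_Qg^2)^{1/2}.
\]
Since $X_B^-\le X_B\le X_B^+$, the claim follows.
\end{proof}

We also need to know that double hits are rare.

\begin{lemma}\label{overlap}
Let $B$ and $B'$ be equal or disjoint cells with levels
$\ell,\ell'\in[T^{0.9},T]$, and let $0\le r\le T^{1/2}$. Put $Z=X_B(X_B-1)$ if
$B=B'$, and $Z=X_BX_{B'}$ otherwise. Let $Z^*_{B,B'}(\alpha)$ be the maximum of
$\av_QZ(\alpha,\cdot)$ over all cubes $Q$ of generation at most
$\min(\ell,\ell')-r$. Then
\[
\int_{D_\ell\cap D_{\ell'}}Z^*_{B,B'}\,d\Leb
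\lesssim|B||B'|+T^{-10d}+T^C2^{-r/2}.
\]
\end{lemma}

\begin{proof}
We use the notation of the previous proof, with primes for $B'$, and put
$\ell_0=\min(\ell,\ell')$. We have $0\le Z\le Z^+$, where
$Z^+=(X_B^+)^2-X_B^-$ if $B=B'$, and $Z^+=X_B^+X_{B'}^+$ otherwise. For
$n\ne n'$ the points $n\alpha-\gamma$ and $n'\alpha-\gamma$ are independent and
uniformly distributed. The terms with $n=n'$ give
$\int M^+M'^+\le|B\cap B'|+T^{-10d}$. Thus
$\iint Z^+\lesssim|B||B'|+T^{-10d}$, which takes care of the constant term of
$Z^+(\alpha,\cdot)$.

Let $\alpha\in D_\ell\cap D_{\ell'}$. By \eqref{few}, the polynomial
$Z^+(\alpha,\cdot)$ has $\prec1$ terms with coefficients $\prec1$. In
particular $Z^*_{B,B'}(\alpha)\prec1$, so we may assume that $2^r$ exceeds a
large power of $T$. A frequency $m\ne0$ contributes
$\prec2^{\ell_0-r}/|m|$ to the average over $Q$. By \eqref{few}, the
non-constant terms thus contribute $\prec2^{-r/2}$, unless
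\[
0<|k+k'|\le2^{\ell_0-r/2}\quad\text{for some }k\in\Xi(\alpha),\
k'\in\Xi'(\alpha).
\]
It suffices to show that this event has measure $\prec2^{-r/2}$.

Such $k$ and $k'$ cannot be parallel. Indeed, assume by symmetry that
$|I_0|\le|I_0'|$. If they were parallel, then $k+k'=\theta k$ with
$|\theta|\le1$, and $\|(k+k')\cdot\alpha\|\prec2^{\ell-p}$. This contradicts
\eqref{gap}. For non-parallel $k$ and $k'$, the variables $k\cdot\alpha$ and
$k'\cdot\alpha$ are independent and uniform modulo one. So the probability that
$k\in\Xi(\alpha)$ and $k'\in\Xi'(\alpha)$ is $\prec(|I_0||I_0'|)^{-1}$. The
number of relevant pairs is $\prec2^{-r/2}\prod_{j\ge1}(|I_j||I_j'|)^{-1}$. As
$|B||B'|\succ1$, the proof is complete.
\end{proof}

For a large integer $T$ we put $R=\lceil A\log_2T\rceil$. The constant
$A=A(d)\ge30$ is chosen so that for $r=R$ the factors $\ell^C2^{-r/2}$, with
$\ell\le T$, and $T^C2^{-r/2}$ in the last two lemmas are at most $T^{-10d}$.

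\section{Upper bound for the dimension}\label{upper}

Fix a large $T$. A cell is \emph{in range} if
$T^{0.9}\le\ell\le T-T^{0.9}$. Let $S_T$ be the set of $(\alpha,\gamma)$ such
that the cube of generation $T$ containing $\gamma$ contains a point $\gamma'$
with $X_B(\alpha,\gamma')=0$ for all inner cells $B$ in range.

In this section the indices $i$ and $j$ run from $5$ to $\lceil3dT/R\rceil$. A
Borel set $V\subset\T^d\times\T^d$ is \emph{$\varepsilon$-thin in column $j$}
if, for every $\alpha$, the section $\{\gamma\mid(\alpha,\gamma)\in V\}$ is a
union of cubes of generation $(j+1)R$ and has relative measure at most
$\varepsilon$ in every cube of generation $(j-4)R$. Exchanging $\alpha$ and
$\gamma$ defines sets which are \emph{$\varepsilon$-thin in row $i$}. Put
$\eta=1/1000$.

\begin{proposition}\label{survival}
If $c$ is small enough, there is $A_T\subset\T^d$ with
$\Leb(A_T)\ge1-T^{-1/20}$ such that the following holds. Let $U_i$ be
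$T^{-1/20}$-thin in row $i$, let $V_j$ be $T^{-1/20}$-thin in column $j$, and
put $N=\sum_i\chi_{U_i}+\sum_j\chi_{V_j}$. Then, uniformly in these sets,
\[
\iint_{S_T\cap(A_T\times\T^d)}T^{\eta N}\,d\alpha\,d\gamma
\le\exp\big(-\Lambda_T+O(T/\log^2T)\big).
\]
\end{proposition}

The upper bound needs only the case $N=0$. The general case is used in Section
\ref{dimension}.

A cell of type $(p,\ell)$ has \emph{row} $\lceil p/R\rceil$ and \emph{column}
$\lceil\ell/R\rceil$. Let $\mathcal B_{ij}$ consist of the inner cells in range
with row $i$ and column $j$, and let $\lambda_{ij}$ be their total measure. By
Lemma \ref{cells},
\begin{equation}\label{loads}
\begin{gathered}
\lambda_{ij}\le T^{-0.89},\qquad\sum_i\lambda_{ij}\le CcR,\qquad
\sum_j\lambda_{ij}\le CcR,\\
\sum_{i,j}\lambda_{ij}=\Lambda_T+O(T^{0.9}).
\end{gathered}
\end{equation}
Let $\mathcal F_{ij}$ be the $\sigma$-algebra generated by the products
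$P\times Q$ of cubes of generations $iR$ and $jR$. We say that $(i,j)$ and
$(i',j')$ are \emph{close} if $|i-i'|\le2$ and $|j-j'|\le2$. Put
$\tau=T^{-3/2}$.

\begin{lemma}\label{array}
There are $\mathcal F_{i+1,j+1}$-measurable functions $h_{ij}$ with values in
$[0,1]$, and a set $A_T$ with $\Leb(A_T)\ge1-T^{-1/20}$, such that:
\begin{enumerate}
\item $|\av_{P\times Q}(h_{ij}-\lambda_{ij})fg|\le\tau$ for every atom
$P\times Q$ of $\mathcal F_{i-2,j-2}$ and all $f:P\to[0,1]$, $g:Q\to[0,1]$.
\item If $(i,j)$ and $(i',j')$ are distinct and close, the average of
$h_{ij}h_{i'j'}$ over every atom of
$\mathcal F_{\min(i,i')-2,\min(j,j')-2}$ is at most $\tau$.
\item $\prod_{i,j}(1-h_{ij})\ge\exp(-2T^{0.9})$ on
$S_T\cap(A_T\times\T^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\sum_{B\in\mathcal B_{ij}}X_B$, and let $G_{ij}$ be the union of those
atoms of $\mathcal F_{i+1,j+1}$ on which $Y\ge1$ everywhere. Define $Y^\circ$
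like $Y$, after shrinking all arcs about their centres by the factor
$1-T^{-10}$. For $n\in I_0$, the point $n\alpha-\gamma$ moves by at most
$3\cdot2^{-\ell-R}$ within an atom. Hence $\{Y^\circ\ge1\}\subset G_{ij}$, and
\begin{equation}\label{sandwich}
Y^\circ-Y(Y-1)\le\chi_{G_{ij}}\le Y .
\end{equation}
Let $D=\bigcap_{\ell\ge T^{0.9}}D_\ell$. With $r=R$ in Lemma \ref{overlap}, put
\[
\Theta_{ij}(\alpha)=1-\chi_D(\alpha)+\chi_D(\alpha)\sum Z^*_{B,B'}(\alpha),
\]
where the sum is over $B\in\mathcal B_{ij}$ and $B'\in\mathcal B_{i'j'}$ with
$(i',j')$ close to $(i,j)$. Then $\int\Theta_{ij}\lesssim T^{-1.78}$. Call
$\alpha$ \emph{good} for $(i,j)$ if the averages of $\Theta_{ij}$ over the
cubes of generations $(i-2)R$, $(i-3)R$ and $(i-4)R$ containing $\alpha$ are
all at most $T^{-1.6}$. This fails on a set of measure $\lesssim T^{-0.18}$.
Set $h_{ij}=\chi_{G_{ij}}$ where $\alpha$ is good, and $h_{ij}=\lambda_{ij}$
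elsewhere.

On a good cube $P$, claim (1) follows from \eqref{sandwich} and Lemma
\ref{mixing} applied to $f\chi_D$, since $\Theta_{ij}$ controls both
$P\setminus D$ and $Y(Y-1)$. On the other cubes it is trivial. For (2), note
that
\[
h_{ij}h_{i'j'}\le\chi_{\{\alpha\text{ good for }(i,j)\}}
\chi_{G_{ij}}\chi_{G_{i'j'}}+\lambda_{ij}h_{i'j'}+\lambda_{i'j'}h_{ij}.
\]
On the atom in question the first term either vanishes or has average at most
$T^{-1.6}$. By (1), the other two have averages $\lesssim T^{-1.78}$. Finally,
let $A_T$ be the set of $\alpha$ for which the sum of $\lambda_{ij}$ over the
pairs where $\alpha$ is not good is at most $T^{0.9}$. Its measure is as
claimed by Markov's inequality, and (3) holds because $S_T$ meets no $G_{ij}$.
\end{proof}

Properties \eqref{loads}, (1) and (2) are symmetric in $\alpha$ and $\gamma$,
and the next lemma uses nothing else. Put $K=\lceil\log^2T\rceil$. A
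\emph{stretch} is an interval $\sigma=[a,b]$ of at most $K$ column indices. Let
$\mathsf E_j$ denote averaging in $\gamma$ over cubes of generation $jR$, with
$\alpha$ fixed.

\begin{lemma}\label{stretch}
There are sets $U_i'$ and $V_j'$, which are $T^{-1/25}$-thin in row $i$ and in
column $j$, respectively, and for every stretch $\sigma=[a,b]$ there are
functions $W_\sigma,e_\sigma\ge0$ on $\T^d\times\T^d$, such that:
\begin{enumerate}
\item $W_\sigma=\mathsf E_{b+1}W_\sigma$ and
$e_\sigma=\mathsf E_{a-4}e_\sigma$.
\item $W_\sigma=\prod_i\prod_{j\in\sigma}(1-h_{ij})$ outside
$\bigcup_{j\in\sigma}V_j'$.
\item $\mathsf E_{a-4}W_\sigma\le
\exp(e_\sigma-\sum_i\sum_{j\in\sigma}\lambda_{ij})$.
\item For every family of disjoint stretches,
$\sum_\sigma e_\sigma\le CcR\sum_i\chi_{U_i'}+O(T^{0.9})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma$ and put $\lambda_i=\sum_{j\in\sigma}\lambda_{ij}\le T^{-0.88}$.
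Divide the rows into $O(KR)$ consecutive batches with $\sum\lambda_i\le1$ in
each. Starting from $W_4=1$, we define functions $W_i$ batch by batch. Suppose
that a batch begins at $i_0$, and write $W=W_{i_0-1}$. For $j\in\sigma$ let
\[
\Gamma_j=\{\mathsf E_{j+1}W>T^{1/20}\,\mathsf E_{j-4}W\}.
\]
This set is $T^{-1/20}$-thin in column $j$ by Markov's inequality. For $i$ in
the batch set
\[
W_i=W\prod_{j\in\sigma}\Big((1-\chi_{\Gamma_j})
\prod_{i'=i_0}^i(1-h_{i'j})\Big).
\]
Then $W_i$ depends on $\alpha$ only through its cube of generation $(i+1)R$,
and
\begin{equation}\label{regular}
\mathsf E_{j+1}W_i\le T^{1/20}\,\mathsf E_{j-4}W\quad\text{for }j\in\sigma .
\end{equation}
Put $m_i=\mathsf E_{a-4}W_i$ and $m=m_{i_0-1}$. Define $e_i=e_i(\sigma)$ by
\[
e_i\,m=\big(m_i-(1-\lambda_i)m_{i-1}\big)^+,
\]
with $e_i=0$ if $m=0$. Since $m_i\le m_{i-1}\le m$, we have
$0\le e_i\le\lambda_i$. At the last row of the batch, with sums over the batch,
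\[
m_i\le m\Big(e^{-\sum\lambda_i}+\sum e_i\Big)
\le m\exp\Big(-\sum\lambda_i+3\sum e_i\Big).
\]
Let $W_\sigma$ be the last of all the $W_i$, and let $e_\sigma=3\sum_ie_i$. Let
$V_j'$ be the union of the $O(K^3R)$ sets $\Gamma_j$ arising from all stretches
containing $j$ and all their batches. Then $V_j'$ is thin as claimed, and
(1)--(3) hold.

Let $i\ge i_0+5$ belong to the batch. Fix $\gamma$ and a cube $P$ of generation
$(i-4)R$. We claim that
\begin{equation}\label{deficit}
\av_Pe_i\lesssim K^2\tau T^{1/20}.
\end{equation}
Note that $W$, $m$ and $W_{i-5}$ do not depend on $\alpha\in P$. We have
\[
W_{i-1}-W_i\ge W_{i-3}\sum_{j\in\sigma}h_{ij}
-W_{i-5}\sideset{}{'}\sum h_{ij}h_{i'j'},
\]
where the last sum is over $j,j'\in\sigma$ and $i-2\le i'\le i$ with
$(i',j')\ne(i,j)$. As $m_{i-3}\ge m_{i-1}$, it follows that
\[
e_i\,m\le\sum_{j\in\sigma}
\big|\mathsf E_{a-4}\big(W_{i-3}(h_{ij}-\lambda_{ij})\big)\big|
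+\sideset{}{'}\sum\mathsf E_{a-4}(W_{i-5}h_{ij}h_{i'j'}).
\]
It is enough to show that the average over $P$ of each term is
$\lesssim\tau T^{1/20}m$.

In a term of the first sum we may replace $W_{i-3}$ by
$\mathsf E_{j+1}W_{i-3}$. On an atom of $\mathcal F_{i-2,j-2}$ this is a
function of $\gamma$ alone, and it is bounded by the constant
$T^{1/20}\mathsf E_{j-4}W$. The sign of the expression inside the absolute
value is a function of $\alpha$ alone. Applying Lemma \ref{array}(1) and
summing over the atoms gives the required bound.

Consider a term of the second sum. If $|j-j'|\le2$, use \eqref{regular} at
$\max(j,j')$ and then Lemma \ref{array}(2). If $|j-j'|\ge3$, let $h$ be the
factor with the larger column index and let $h'$ be the other one. Denote by
$\lambda$ and $\lambda'$ the corresponding numbers. On the atoms that appear in
Lemma \ref{array}(1) for $h$, the factor $h'$ is a function of $\alpha$ alone.
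As above, we may therefore replace $h$ by $\lambda$ with an error of at most
$\tau T^{1/20}m$. After that we may replace $h'$ by $\lambda'$ with the same
error. What remains is at most $\lambda\lambda'm\le\tau m$. This proves
\eqref{deficit}.

Let $U_i'$ be the set where $\sum_\sigma e_i(\sigma)>T^{-0.1}$. Here we sum
over all stretches for which $i$ is not among the first five rows of its batch.
There are $O(TK)$ stretches, so $U_i'$ is $T^{-0.3}$-thin in row $i$ by
\eqref{deficit}. Now take a family of disjoint stretches. The first five rows
of the batches contribute $O(TKR\cdot T^{-0.88})$ to $\sum e_\sigma$. Apart
from this, row $i$ contributes at most $3T^{-0.1}$ outside $U_i'$, and always
at most $3\sum_j\lambda_{ij}$. This gives (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{survival}]
Apply Lemma \ref{stretch} twice, the second time with the roles of $\alpha$ and
$\gamma$ exchanged. Let $U_i^*$ be the union of $U_i$ and the two resulting
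sets which are thin in row $i$, and define $V_j^*$ in the same way. These sets
are $T^{-1/30}$-thin. Put
\[
N_U=\sum_i\chi_{U_i^*},\qquad N_V=\sum_j\chi_{V_j^*},\qquad
\Psi=\prod_{i,j}(1-h_{ij}).
\]
Choose $c$ so small that $e^{11CcR}\le T^\eta$, where $C$ is as in
\eqref{loads} and Lemma \ref{stretch}(4).

Let $J$ be a set of columns, and let $\Omega_J$ be the set of points that
belong to $V_j^*$ exactly for $j\in J$. The columns at distance more than $5$
from $J\cup K\Z$ form disjoint stretches $\sigma$. Choose $J'\subset J$ with
gaps at least $5$ and $\#J'\ge\#J/5$. By Lemma \ref{stretch}(2) and (4),
\[
\chi_{\Omega_J}\Psi\,T^{-\eta N_U}\le e^{O(T^{0.9})}
\prod_\sigma W_\sigma e^{-e_\sigma}\prod_{j\in J'}\chi_{V_j^*}.
\]
The intervals $(a-4,b+1]$ for the stretches $[a,b]$ and the intervals
$(j-4,j+1]$ for $j\in J'$ are all disjoint. So for fixed $\alpha$ we can
integrate the factors in $\gamma$ one at a time, from the last to the first.
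At most $11\#J+O(T/(RK))$ columns lie outside the stretches. Lemma
\ref{stretch}(3) and \eqref{loads} therefore give
\[
\iint_{\Omega_J}\Psi\,T^{-\eta N_U}
\le e^{-\Lambda_T+O(T/K)}\,T^{(\eta-1/150)\#J}.
\]
Multiply by $T^{3\eta\#J}$ and sum over $J$. Since $4\eta-1/150<-\eta$ and
$(1+T^{-\eta})^{O(T)}=e^{O(T/K)}$, we get
\[
\iint\Psi\,T^{3\eta N_V-\eta N_U}\le e^{-\Lambda_T+O(T/K)} .
\]
By symmetry the same holds with $N_U$ and $N_V$ exchanged. The Cauchy--Schwarz
inequality now gives the same bound for $\iint\Psi\,T^{\eta(N_U+N_V)}$. It
remains to use $N\le N_U+N_V$ and Lemma \ref{array}(3).
\end{proof}

\begin{lemma}\label{upperbound}
For almost all $\alpha$, both dimensions of $F_\alpha$ are at most the values
stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $T$ run through integers $T_k\sim\exp(k^{2/3})$. Apply Proposition
\ref{survival} with $N=0$, Markov's inequality and the Borel--Cantelli lemma.
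For almost every $\alpha$, the section $S_T^\alpha$ of $S_T$ then consists of
at most $2^{dT}\exp(-\Lambda_T+o(T))$ cubes of generation $T$. Moreover,
$F_\alpha\subset\bigcup_m\bigcap_{k\ge m}S^\alpha_{T_k}$. We have
$T_{k+1}/T_k\to1$, and $|\Lambda_T-\Lambda_{T'}|=O(|T-T'|+\log T)$ by Lemma
\ref{cells}. Hence the lower and upper box counting dimensions of each of these
intersections are at most the first and the second stated value, respectively.
\end{proof}

\section{Construction of random measures}\label{construction}

We construct a probability measure $\PP$ on $\T^d\times\T^d$ whose marginals
are both $\Leb$, and under which $\gamma\in F_\alpha$ almost surely. Each step
of the construction preserves both marginals exactly. For this reason the
probability of an exceptional event is never increased by later steps. The
following lemma provides one step.

\begin{lemma}\label{coupling}
Let $\mu$ and $\nu$ be probability measures on finite sets, and let $G$ be a
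subset of their product. Assume that its sections have measures
$y(s)=\nu\{v\mid(s,v)\in G\}\le1/12$ and
$z(v)=\mu\{s\mid(s,v)\in G\}\le1/12$. Then there is a function $w$ which
vanishes on $G$ and satisfies $\int w\,d\mu\equiv1$, $\int w\,d\nu\equiv1$,
$0\le w\le1+2y+2z\le2$ and
\[
\iint w\log w\,d\mu\,d\nu\le(\mu\times\nu)(G)+2\int y^2d\mu+2\int z^2d\nu .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Pf=\int f\,d\mu+\int f\,d\nu-\iint f\,d\mu\,d\nu$. This is the
projection onto the sums of a function of $s$ and a function of $v$. Since
$\sup|\mathcal P(\chi_Gf)|\le\frac14\sup|f|$, the equation
$u=\mathcal P(\chi_G(1+u))$ has a solution with $|u|\le1/3$. It satisfies
$u\le2y+2z$. Put $w=(1-\chi_G)(1+u)$. Then $\mathcal Pw=1$, which gives the two
marginal conditions. As $u=\mathcal Pu$, they imply
\[
\iint w\log w\le\iint wu=\iint u=\iint\chi_G(1+u)\le\iint\chi_G(1+2y+2z).
\qedhere
\]
\end{proof}

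Let $t_0=0$ and $t_j=t_{j-1}+b_j$, where
$b_j=\lceil\log^3(t_{j-1}+3)\rceil$. From now on the indices $i$ and $j$ refer
to these longer blocks. Let $s_i$ consist of the binary digits of the
coordinates of $\alpha$ in places $t_{i-1}+1,\dots,t_i$, and define $v_j$
likewise for $\gamma$. Let $\mathcal G_{ij}$ be generated by
$s_1,\dots,s_i,v_1,\dots,v_j$. We shall choose $\mathcal G_{ij}$-measurable
functions $0\le w_{ij}\le2$ and put
\[
\mu_{ij}=\prod_{j'\le j}w_{ij'},\qquad\nu_{ij}=\prod_{i'\le i}w_{i'j},\qquad
\rho_{ij}=\prod_{i'\le i}\prod_{j'\le j}w_{i'j'} .
\]
We require that $\mu_{ij}$ have mean one in $s_i$, and $\nu_{ij}$ mean one in
$v_j$, for all values of the other variables. Since
$\rho_{ij}=\rho_{i-1,j}\mu_{ij}=\rho_{i,j-1}\nu_{ij}$, there is then a
probability measure $\PP$ with density $\rho_{ij}$ on $\mathcal G_{ij}$. Both
of its marginals are $\Leb$. The function $\mu_{ij}$ is the conditional density
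of $s_i$ given $\mathcal G_{i-1,j}$, and $\nu_{ij}$ is that of $v_j$ given
$\mathcal G_{i,j-1}$. We identify densities with the corresponding measures,
and write $\EE$ for the expectation under $\PP$.

\subsection*{The events to be avoided}
Put $r_\ell=\lceil30\log_2\ell\rceil$. For an outer cell $B$ of type
$(p,\ell)$, let $H_B$ be the union of those products of cubes of generations
$p+r_\ell$ and $\ell+r_\ell$ which meet $\{\alpha\in D_\ell,\ X_B\ge1\}$. On
$H_B$ we have $X_{B'}\ge1$, where $B'$ is obtained by enlarging the arcs of $B$
by the factor $1+\ell^{-20}$. Lemma \ref{mixing} thus gives, for $r,P,Q$ as in
that lemma and all $f,g\ge0$,
\begin{equation}\label{hit}
\av\chi_{H_B}fg\le(1+\ell^{-9})|B|\av f\av g
+\ell^C2^{-r/2}(\av f^2)^{1/2}(\av g^2)^{1/2}.
\end{equation}
Assign $B$ to the pair $(i,j)$ with $t_{i-1}<p+r_\ell\le t_i$ and
$t_{j-1}<\ell+r_\ell\le t_j$. A pair is \emph{active} if some cell is assigned
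to it. Discarding finitely many cells, we may assume that $i$ and $j$ are large
for all active pairs. For such pairs $t_j\lesssim t_i\lesssim t_j$, and hence
$b_i\sim b_j$. Let $H_{ij}\in\mathcal G_{ij}$ be the union of the sets $H_B$
over the cells assigned to $(i,j)$, and let $\beta_{ij}$ be the total measure
of these cells. By Lemma \ref{cells}, for a suitable $C$,
\begin{equation}\label{kappa}
4\beta_{ij}\le\kappa_j:=Ccb_j^2/t_j .
\end{equation}
The sum of $\kappa_j$ over the active pairs with a given $i$ is
$\lesssim cb_i$, and over those with a given $j$ it is $\lesssim cb_j$.

\subsection*{The inductive step}
We define $w_{ij}$ by induction on $i+j$. Let $(i,j)$ be active, and fix an
atom of $\mathcal G_{i-2,j-2}$. Consider the probability densities
\[
f=\mu_{i-1,j-3}\,\mu_{i,j-3}\quad\text{and}\quad
g=\nu_{i-3,j-1}\,\nu_{i-3,j}
\]
of $s=(s_{i-1},s_i)$ and $v=(v_{j-1},v_j)$, and let $\Pi=\Pi_{ij}$ be their
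product. They involve only functions $w_{kl}$ with $k+l\le i+j-3$. Put
\[
H_{ij}^0=H_{ij}\cap\{f\le2^{b_j/10},\ g\le2^{b_j/10}\}.
\]
Call $s$ \emph{heavy} if the section of $H^0_{ij}$ at $s$ has $g$-measure
larger than $\kappa_j$, and define heavy $v$ in the same way. Let
$\widetilde H_{ij}$ be the set of $(s,v)\in H^0_{ij}$ for which neither $s$ nor
$v$ is heavy. All sections of $\widetilde H_{ij}$ have measure at most
$\kappa_j$.

Let $\varphi$ be the integral of $\chi_{\widetilde H_{ij}}$ in $v_j$ against
$\nu_{i-3,j}$, let $\varphi'$ be its integral in $s_i$ against $\mu_{i,j-3}$,
and let $\varphi''$ be its integral in both. With $\delta=1/200$, we declare
four sets to be \emph{forbidden} at four places:
\begin{align*}
&\{\varphi''>\delta^2\}&&\text{at }(i-1,j-1),\\
&\{\varphi>\delta,\ \varphi''\le\delta^2\}&&\text{at }(i,j-1),\\
&\{\varphi'>\delta,\ \varphi''\le\delta^2\}&&\text{at }(i-1,j),\\
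&\widetilde H_{ij}\cap\{\varphi\le\delta,\ \varphi'\le\delta\}
&&\text{at }(i,j).
\end{align*}
Their union contains $\widetilde H_{ij}$. The set forbidden at $(k,l)$ is
$\mathcal G_{kl}$-measurable, and it is defined in terms of functions $w$ with
index sum less than $k+l$. Measure its sections in $s_k$ and in $v_l$ by
$\mu_{k,j-3}$ and $\nu_{i-3,l}$. By Markov's inequality they are at most
$\max(\delta,\kappa_j/\delta^2)=\delta$. Since all $w\le2$, they are at most
$4\delta$ when measured by $\mu_{k,l-1}$ and $\nu_{k-1,l}$.

At most four sets are forbidden at any place $(k,l)$, and $16\delta<1/12$. On
each atom of $\mathcal G_{k-1,l-1}$ we apply Lemma \ref{coupling} to their
union, with the measures $\mu_{k,l-1}$ and $\nu_{k-1,l}$, and call the result
$w_{kl}$. If nothing is forbidden, we take $w_{kl}=1$. This completes the
construction. Every forbidden set is $\PP$-null, and hence
$\PP(\widetilde H_{ij})=0$.

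We record one more consequence of the bound $w\le2$. Given
$\mathcal G_{i-2,j-2}$, the law of $(s,v)$ under $\PP$ is at most
$2^8\Pi_{ij}$. Let $(k,l)$ be one of the four places above. The same domination
holds on $\mathcal G_{kl}$ for the measure $\PP^0_{kl}$ with density
$\rho_{k-1,l-1}\mu_{k,l-1}\nu_{k-1,l}$, that is, $\rho_{kl}$ without the factor
$w_{kl}$.

\begin{proposition}\label{avoid}
If $c$ is small enough, then $\PP(H_{ij})\lesssim2^{-b_j/30}$ for all active
pairs. Consequently, $\gamma\in F_\alpha$ for $\PP$-almost all
$(\alpha,\gamma)$.
\end{proposition}

\begin{proof}
We first bound the densities. Consider a set forbidden at $(k,l)$ on account of
the active pair $(i,j)$. Its characteristic function is at most $\delta^{-2}$
times the conditional $\Pi_{ij}$-probability of $\widetilde H_{ij}$ given
$\mathcal G_{kl}$. So its two section functions are $\lesssim$ the same
conditional probabilities given $\mathcal G_{k,l-1}$ and given
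$\mathcal G_{k-1,l}$. Integrate them in those of $v_{j-1},v_j$ on which they
depend, using $\nu_{k,j'}\le8\nu_{i-3,j'}$. The result is $\lesssim\kappa_j$,
because this bounds all sections of $\widetilde H_{ij}$. As $j\ge l$, the bound
$w\le1+2y+2z$ shows that
\[
\EE\big((w_{kl}-1)^+\,\big|\,\mathcal G_{k,l-2}\big)\lesssim\sum\kappa_j,
\]
where we sum over the active pairs that forbid a set at $(k,l)$. Treat even and
odd $l$ separately by successive conditioning, and combine them by the
Cauchy--Schwarz inequality. This gives
$\EE\mu_{kl}\le\exp(Ccb_k)$ for all $k,l$. In the same way
$\EE\nu_{kl}\le\exp(Ccb_l)$. For small $c$, Markov's inequality now yields
\[
\PP(H_{ij}\setminus H^0_{ij})\lesssim e^{Ccb_j}2^{-b_j/20}\le2^{-b_j/30}.
\]

On an atom of $\mathcal G_{i-2,j-2}$ we may use \eqref{hit} with
$r=\lceil b_j/2\rceil$. Let $B$ be assigned to $(i,j)$, and let
$S\subset\{f\le2^{b_j/10}\}$ and $V\subset\{g\le2^{b_j/10}\}$ be sets of values
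of $s$ and $v$. Then
\begin{equation}\label{long}
\Pi\big(H_B\cap(S\times V)\big)\le2|B|\,\Pi(S)\,\Pi(V)+2^{-b_j/8}.
\end{equation}
Take for $S$ the set of heavy $s$, take $V=\{g\le2^{b_j/10}\}$, and sum over
$B$. By \eqref{kappa} we obtain
$\kappa_j\Pi(S)\le\frac12\kappa_j\Pi(S)+2^{-b_j/10}$, so that
$\Pi(S)\le2^{-b_j/20}$. The same holds for heavy $v$. Thus
$\PP(H^0_{ij}\setminus\widetilde H_{ij})\lesssim2^{-b_j/20}$, and the first
claim follows.

Since $b_j\sim\log^3t_j$, these probabilities are summable. Almost surely only
finitely many $H_B$ occur, and $\alpha\in D_\ell$ for all large $\ell$. Then
$X_B=0$ for all but finitely many outer cells, and so $\gamma\in F_\alpha$.
\end{proof}

\section{Dimension estimate}\label{dimension}

Let $\PP_\alpha$ be the conditional law of $\gamma$ given $\alpha$. For
$T=t_J$ put $\rho_T=\prod_{j\le J}\prod_iw_{ij}$. Only finitely many factors
differ from $1$, and the cube $Q_T(\gamma)$ of generation $T$ containing
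$\gamma$ satisfies
\begin{equation}\label{mass}
\PP_\alpha(Q_T(\gamma))=2^{-dT}\rho_T(\alpha,\gamma).
\end{equation}
We have to show that $\log\rho_T\le\Lambda_T+o(T)$. The construction may waste
a constant factor on some cells. The next proposition shows that this happens
essentially only on thin sets, which are controlled by Proposition
\ref{survival}.

\begin{proposition}\label{entropy}
For large $T=t_J$ there are thin sets as in Proposition \ref{survival},
depending on $\gamma$ only through $Q_T(\gamma)$, whose counting function $N$
satisfies
\[
\EE\log\rho_T\le\Lambda_T+CcR\,\EE N+O(T/\log^2T).
\]
\end{proposition}

\begin{proof}
We estimate $\EE\log w_{kl}$ by Lemma \ref{coupling}. A set $G$ forbidden at
$(k,l)$, with section functions $y_G$ and $z_G$, contributes at most
$\int(\chi_G+8y_G^2+8z_G^2)\,d\PP^0_{kl}$. Collect the four sets belonging to
an active pair $(i,j)$. For the last one, $y_G\le4\varphi$ and
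$z_G\le4\varphi'$. Each of the first three contributes at most
$17\,\PP^0_{kl}(G)$, which we bound by Chebyshev's inequality. By the
domination noted before Proposition \ref{avoid}, and since
$\int\varphi''^2d\Pi\le\int\varphi^2d\Pi$, the total contribution of $(i,j)$ is
at most
\begin{equation}\label{cost}
\PP^0_{ij}(\widetilde H_{ij})+C\,\EE\int(\varphi^2+\varphi'^2)\,d\Pi_{ij}.
\end{equation}
We must sum this over the active pairs with $j\le J+1$. It is always
$\lesssim\kappa_j$, so the pairs having a cell out of range contribute
$O(T^{0.9})$ in total. Consider any other pair.

Let $B$ be assigned to $(i,j)$, and let $m$ and $m'$ be its row and column in
the sense of Section \ref{upper}. Call $B$ \emph{interior} if
$(m-4)R\ge t_{i-1}$ and $(m'-4)R\ge t_{j-1}$. The non-interior cells of $(i,j)$
have total measure $\lesssim\kappa_jR/b_j$. Summed over all the pairs
considered, this is $O(T/\log^2T)$.

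For interior $B$, let $U_B$ be the set where the average of $\mu_{i,j-3}$ over
the $\alpha$-cube of generation $(m+1)R$ exceeds $T^{1/20}$ times its average
over the $\alpha$-cube of generation $(m-4)R$. This set is $T^{-1/20}$-thin in
row $m$. Define $V_B$ in the same way from $\nu_{i-3,j}$; it is
$T^{-1/20}$-thin in column $m'$. Put
\[
H'=\bigcup_{B\text{ interior}}H_B\setminus(U_B\cup V_B),\qquad
H''=\widetilde H_{ij}\setminus H'.
\]

The set $U_B$ is $\mathcal G_{i,j-3}$-measurable, and $\Pi(U_B)$ is its
conditional probability under $\PP$ given $\mathcal G_{i-2,j-3}$. Thus
$\EE\,\Pi(U_B)=\PP(U_B)$, and similarly for $V_B$. Since
$H''\subset H^0_{ij}$, inequality \eqref{long} gives
\begin{equation}\label{waste}
\EE\,\Pi(H'')\le2\sum_{B\text{ not interior}}|B|
+2\sum_{B\text{ interior}}|B|\big(\PP(U_B)+\PP(V_B)\big)+T^{-10}.
\end{equation}

Next fix an atom of $\mathcal G_{i-1,j-1}$. Let $0\le f_1\le4\mu_{i,j-3}$ and
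$0\le g_1\le4\nu_{i-3,j}$ be functions of $s_i$ and of $v_j$, respectively. We
claim that, with averages over the atom,
\begin{equation}\label{short}
\av\chi_{H'}f_1g_1\le(1+T^{-8})\beta_{ij}\av f_1\av g_1+T^{-10}.
\end{equation}
To see this, let $B$ be interior. As $H_B$ is
$\mathcal F_{m+1,m'+1}$-measurable, we may replace $f_1(1-\chi_{U_B})$ by its
averages over cubes of generation $(m+1)R$. On a cube $P$ of generation
$(m-4)R$ these are at most $4T^{1/20}\av_P\mu_{i,j-3}$. Treat
$g_1(1-\chi_{V_B})$ likewise on cubes $Q$ of generation $(m'-4)R$. Apply
\eqref{hit} with $r=R$ on each $P\times Q$ in the atom, and average. The error
is at most $16T^{1/10-10d}$, and summing over $O(T^{2d})$ cells proves
\eqref{short}.

Taking $f_1=\mu_{i,j-1}$ and $g_1=\nu_{i-1,j}$ gives
$\PP^0_{ij}(H')\le\beta_{ij}+O(T^{-8})$. Let $y(s_i)$ be the
$\nu_{i-3,j}$-measure of the section of $H'$ at $s_i$. Take
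$g_1=\nu_{i-3,j}$, first with $f_1=\mu_{i,j-3}$ and then with
$f_1=y\mu_{i,j-3}$. We get
$\int y^2d\mu_{i,j-3}\lesssim\beta_{ij}^2+T^{-10}$. Now $\varphi^2$ is at most
$2y^2$ plus twice the measure of the corresponding section of $H''$, and
$\varphi'$ is treated in the same way. Therefore \eqref{cost} is at most
\[
\beta_{ij}+C\beta_{ij}^2+C\,\EE\,\Pi(H'')+O(T^{-8}).
\]

Sum this over the pairs, using $\beta_{ij}\le T^{-0.8}$, Lemma \ref{cells}(3)
and \eqref{waste}. We obtain
\[
\EE\log\rho_T\le\Lambda_T
+C\sum_{B\text{ interior}}|B|\big(\PP(U_B)+\PP(V_B)\big)+O(T/\log^2T).
\]
For each $m$, let $U_m$ be a set of largest probability among the $U_B$ with
$B$ in row $m$, or the empty set if there are none. Choose $V_{m'}$ similarly.
The cells in one row or one column have total measure $\lesssim cR$, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{upperbound}, only the lower bounds remain. Let $T$ and
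$N$ be as in Proposition \ref{entropy}, and put
\[
L_T=\log\rho_T-\Lambda_T,\qquad Y=\eta N\log T-L_T,\qquad
S=S_T\cap(A_T\times\T^d).
\]
Every inner cell lies in an outer cell of the same type, and the first marginal
of $\PP$ is $\Leb$. Hence Proposition \ref{avoid} gives
$\PP(S)\ge1-2T^{-1/20}$. Both $S$ and $N$ are determined by $\alpha$ and
$Q_T(\gamma)$, so Proposition \ref{survival} yields
\[
\EE(\chi_Se^Y)\le e^{\Lambda_T}\iint_ST^{\eta N}\le e^{O(T/\log^2T)}.
\]
By Jensen's inequality, $\EE(\chi_SY^+)=O(T/\log^2T)$. Outside $S$ we use
$Y^+\le O(T)+(\log\rho_T)^-$ and $\EE(\log\rho_T)^-\le1$. Altogether,
$\EE Y^+=O(T/\log^2T)$. Combining this with Proposition \ref{entropy} gives
\[
\eta\log T\,\EE N\le\EE L_T+O(T/\log^2T)\le CcR\,\EE N+O(T/\log^2T).
\]
Choose $c$ so small that $CcR\le\frac12\eta\log T$. Then
$R\,\EE N=O(T/\log^2T)$, and hence $\EE L_T\le O(T/\log^2T)$. Since
$L_T^-\le Y^+$, we conclude that
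\[
\EE L_T^+=O(T/\log^2T).
\]

Choose $T_k\sim\exp(k^{2/3})$ among the numbers $t_J$. Then
$\sum_k\EE L_{T_k}^+/T_k<\infty$, so $L_{T_k}^+=o(T_k)$ almost surely. Since
$T_{k+1}/T_k\to1$, it follows from \eqref{mass} that, for $\Leb$-almost all
$\alpha$ and $\PP_\alpha$-almost all $\gamma$,
\[
\PP_\alpha(Q_T(\gamma))\le2^{-dT}\exp(\Lambda_T+o(T))
\quad\text{as }T\to\infty\text{ through all integers}.
\]
By Proposition \ref{avoid}, $\PP_\alpha(F_\alpha)=1$ for $\Leb$-almost all
$\alpha$. Local dimensions computed with dyadic cubes and with balls agree
almost everywhere. Thus the lower and upper local dimensions of $\PP_\alpha$
are almost everywhere at least the first and the second value in the theorem,
respectively. These are then lower bounds for the Hausdorff and packing
dimensions of any Borel set of positive $\PP_\alpha$-measure
\cite[Proposition 2.3]{Fa}. Taking for $c_d$ a value of $c$ that meets the
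three smallness conditions imposed above completes the proof.
\end{proof}

\begin{remark}\label{last}
The constant $c_d$ produced by the proof is small. It is natural to expect that
the formula in Corollary \ref{cor} remains valid for as long as it gives a
positive number, and that the set is empty for larger $c$. For $d=2$ the
transition would then occur at $c=1/\log16$. Our argument does not reach this
far. It requires the gain from an exceptional block of digits to exceed the
total measure of the cells that use this block, and we can ensure this only for
small $c$.
\end{remark}

\end{document}
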